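\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dbar}{\partial_{\overline z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse problem for almost complex structures]{On an inverse boundary problem for almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,J)$ be an almost complex Stein domain of real dimension four. We prove that the set of closed curves in $\partial M$ which bound immersed pseudoholomorphic discs determines $M$ and $J$, up to a diffeomorphism fixing the boundary. The curves are given without parametrization, and neither the topology of $M$ nor the values of $J$ at the boundary are known in advance. The result holds in all higher dimensions when one of the two domains to be compared is filled by discs, for instance when it is a strictly pseudoconvex domain in $\C^n$.
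\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth manifold of real dimension $2n\ge 4$ with boundary $S$, and let $J$ be a smooth almost complex structure on $M$. We call $(M,J)$ an \emph{almost complex Stein domain} if there is a smooth function $\rho\le 0$, with $\{\rho=0\}=S$ and $d\rho\neq0$ on $S$, which is strictly plurisubharmonic: the form $\omega=-d(d\rho\circ J)$ satisfies $\omega(X,JX)>0$ for $X\ne0$. A map $u$ from a plane domain to $M$ is $J$-holomorphic if
\begin{equation}\label{CR}
\partial_x u+J(u)\,\partial_y u=0 .
\end{equation}
Let $\D$ be the unit disc. An oriented embedded circle $\Gamma\subset S$ is \emph{bounding} if some $J$-holomorphic immersion $u\in C^\infty(\cD,M)$ restricts to an orientation-preserving diffeomorphism $\partial\D\to\Gamma$. We denote by $\B(M,J)$ the set of bounding curves. It is defined on $S$ alone, and so it leads to an inverse problem: does $\B(M,J)$ determine $(M,J)$?

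For integrable structures both the direct and the inverse problem are classical. Boundaries of complex curves in $\C^n$ are described by the moment conditions of Wermer \cite{We} and Harvey--Lawson \cite{HL}, and a Stein domain is determined by the CR structure of its boundary, by Hartogs extension. Both facts rest on holomorphic functions, and a general almost complex manifold has no nonconstant ones, even locally. In fact the second statement becomes false. A $C^1$-small perturbation of $J$ supported in an interior ball gives another almost complex Stein domain, identical to the first near $S$ and in general not isomorphic to it.

Since the work of Gromov \cite{Gr} and Eliashberg \cite{El}, pseudoholomorphic discs have been used to determine the smooth or symplectic type of a filling. Those arguments are designed to be insensitive to perturbations of $J$. Our question is closer to the recovery of a Riemannian metric from the boundary data of geodesics (Pestov--Uhlmann \cite{PU}) or of minimal surfaces (Alexakis--Balehowsky--Nachman \cite{ABN}, C\^arstea--Liimatainen--Tzou \cite{CLT}). For linear Cauchy--Riemann systems on a known plane domain, the Cauchy data determine the coefficients up to a gauge, by Albin--Guillarmou--Tzou--Uhlmann \cite{AGTU}. For equation (\ref{CR}) we know of no published uniqueness theorem, even for structures close to the standard one on the ball of $\C^2$.

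A diffeomorphism which fixes $S$ pointwise does not change the bounding curves. We show that in real dimension four there is no other ambiguity.

To state the result in all dimensions, we extend $J$ and $\rho$ to a slightly larger open manifold $\tilde M=\{\rho<\varepsilon\}$. We say that $M$ is \emph{filled by discs} if, for some such extension, every $p\in M$ is the centre $u(0)$ of a $J$-holomorphic immersion $u:\D\to\tilde M$ such that $u^{-1}(M)$ is compact and, if $p\in S$, $u$ is transverse to $S$ at $0$.

\begin{theo}\label{main}
Let $(M_1,J_1)$ and $(M_2,J_2)$ be almost complex Stein domains of real dimension $2n$ with the same boundary $S$. Assume that $n=2$, or that $n>2$ and $M_1$ is filled by discs. If
$$\B(M_1,J_1)\subset\B(M_2,J_2),$$
then there is a unique diffeomorphism $\Phi:M_1\to M_2$ such that $\Phi|_S=\mathrm{Id}$ and $\Phi_*J_1=J_2$.
\end{theo}

The two boundaries are identified only as smooth manifolds. We make no assumption of smallness, analyticity or genericity, and we do not ask for a foliation by discs.

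The proof starts by linearizing (\ref{CR}) along a disc, as is usual for nonlinear inverse problems since Isakov \cite{Is} and as is done for minimal surfaces in \cite{ABN}. A bounding curve does not come with the conformal parametrization of its disc, so the linear problem is anisotropic. Sylvester \cite{Sy} and Henkin--Santacesaria \cite{HS} read the boundary values of an isothermal coordinate from the asymptotics of exponentially growing solutions. We prove a version of this principle which needs only a differential inequality for vector-valued functions, and we deduce that corresponding discs of $M_1$ and $M_2$ have the same parametrized boundary values. The linear inverse problem then produces germs of pseudoholomorphic maps $M_1\to M_2$ along each disc. Different discs through a point could give different germs, and we do not know whether the space of these discs is connected. We overcome this with the maximum principle on a single disc, descending through the level sets of $\rho$. The order of the steps is therefore
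$$\text{bounding curves}\ \to\ u|_{\partial\D}\ \to\ \text{linearized equation}\ \to\ \text{germs of }\Phi\ \to\ \Phi .$$

\begin{rem}
A smoothly bounded strictly pseudoconvex domain in a Stein manifold of dimension $n\geq2$ is filled by discs, by \cite[Thm.~1.1]{DF}. So in every dimension such a domain is characterized, among all almost complex Stein domains, by its bounding curves. For non-integrable $J_1$ and $n>2$ we do not prove the filling property, and it remains a hypothesis.
\end{rem}

\begin{rem}
Strict pseudoconvexity of the boundary alone is not sufficient. If $M_1$ is the ball of $\C^2$ and $M_2$ is its blow-up at the centre, then proper transforms of discs give $\B(M_1,J_1)\subset\B(M_2,J_2)$.
\end{rem}

\section{Exponential solutions and the linear inverse problem}

In what follows $\Delta\subset\C$ is a bounded simply connected domain with smooth boundary, and $0<\gamma<1$ is fixed. We consider operators
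\begin{equation}\label{lin}
Dw=\dbar w+Aw-B\ov w,\qquad w:\ov\Delta\to\C^n,
\end{equation}
where $A,B$ are smooth complex matrices on $\ov\Delta$. A \emph{solution} is a function $w\in C^\infty(\ov\Delta)$ with $Dw=0$. Holomorphic vector bundles over $\C$ are trivial, so after a smooth complex change of frame we can assume that $A=0$. We do so in this section.

Let $Tf(z)=\frac1\pi\int_\Delta\frac{f(\zeta)}{z-\zeta}\,dA(\zeta)$. This operator maps $L^p$ to $W^{1,p}$ for $1<p<\infty$ and $C^{k,\gamma}$ to $C^{k+1,\gamma}$. We have $f=\mathcal Cf+T\dbar f$, where $\mathcal Cf$ is the Cauchy integral of $f|_{\partial\Delta}$. If $g$ is entire and has no zeros on $\partial\Delta$, we put
$$\mu=\ov g/g,\qquad Kv=T(\mu B\ov v),\qquad\text{so that}\qquad D(gv)=g\,\dbar(v-Kv).$$

\begin{lem}\label{cgo}
Let $g$ be one of the functions $e^{\tau\kappa z}$ with $|\kappa|=1$, $e^{\pm\tau(z-a)^2}$, or, if $\Delta=\D$ and $\tau\in\mathbb N$, $z^\tau$. For large $\tau$ the operators $I-K$ have uniformly bounded inverses on $C(\ov\Delta)$. For every $\C^n$-valued holomorphic polynomial $h$, the function $w=g(I-K)^{-1}h$ is a solution, and $w=g\,(h+o(1))$ uniformly on $\ov\Delta$ as $\tau\to+\infty$.
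\end{lem}

\begin{proof}
The operators $K$ map the unit ball of $C(\ov\Delta)$ into a compact set independent of $\tau$. In each case $\mu\to0$ in the weak-$*$ topology of $L^\infty$. Hence $Kv\to0$ pointwise, and so uniformly, for each $v$. This convergence is uniform for $v$ in a compact set, which gives $\|K^2\|\to0$. The bounds and the asymptotics follow from $(I-K)^{-1}=(I+K)(I-K^2)^{-1}$. The function $w$ is smooth in $\Delta$ by ellipticity. It is smooth up to the boundary by the mapping properties of $T$, since $\mu$ is smooth there.
\end{proof}

\begin{lem}\label{basic}
\textup{(a)} The operator $D:C^{k+1,\gamma}\to C^{k,\gamma}$ has a bounded right inverse.

\textup{(b)} The operator $w\mapsto(Dw,w|_{\partial\Delta})$ on $C^{k+1,\gamma}$ has a bounded left inverse.

\textup{(c)} Solutions take arbitrary values on any finite subset of $\ov\Delta$.

\textup{(d)} If $D$ is defined near $\ov\Delta$, every solution is a uniform limit of solutions defined on neighbourhoods of $\ov\Delta$.
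\end{lem}

\begin{proof}
Take $g=e^{\tau z}$ with $\tau$ large. The operator $K$ is compact on $C^{k+1,\gamma}$ and $I-K$ is injective there, hence invertible. A right inverse of $D$ is $f\mapsto g(I-K)^{-1}T(f/g)$, and (b) follows from
$$(I-K)(w/g)=\mathcal C(w/g)+T(Dw/g).$$
For (c), apply Lemma \ref{cgo} to a finite-dimensional space of interpolating polynomials. For (d), approximate the holomorphic function $(I-K)(w/g)$ uniformly by a polynomial $h$. Let $K'$ be the operator of a larger domain $\Delta'$. As operators on the continuous functions on a fixed compact neighbourhood of $\ov\Delta$, we have $K'\to K$ in norm when $\Delta'$ shrinks to $\ov\Delta$, and $I-K$ is invertible. So $g(I-K')^{-1}h$ is a solution in $\Delta'$ which is close to $w$.
\end{proof}

The next statement is a variant of the theorem on first order systems in \cite{AGTU}, and its last step is Bukhgeim's method \cite{Bu}. We give the proof because we have only an inclusion of Cauchy data, through a map which is only real linear.

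\begin{prop}\label{linear}
Let $D_1,D_2$ be operators of the form \textup{(\ref{lin})} on $\cD$, and let $\iota:\partial\D\to\mathrm{End}_\R(\C^n)$ be smooth. Suppose that, for a uniformly dense set of solutions $w$ of $D_1$, the function $\iota w$ is the boundary value of a solution of $D_2$. Then $\iota$ is the boundary value of a smooth complex matrix $G$ on $\cD$ such that $D_2G=GD_1$.
\end{prop}

\begin{proof}
We write $\xi\cdot\eta=\sum\xi_j\eta_j$. Let $w^*$ be a solution of $\dbar w^*=-{}^t\ov{B_2}\,\ov{w^*}$. For any smooth $f$, Stokes' theorem gives
\begin{equation}\label{green}
\im\int_{\partial\D}w^*\cdot f\,dz=2\re\int_\D w^*\cdot D_2f\,dA .
\end{equation}
By density, every solution $w$ of $D_1$ therefore satisfies
\begin{equation}\label{orth}
\im\int_{\partial\D}w^*\cdot\iota w\,dz=0 .
\end{equation}

Write $\iota w=Pw+Q\ov w$ and let $\xi,\eta\in\C^n$. We first take $w=z^\tau(\xi+o(1))$ and $w^*=z^{\tau+m}(\eta+o(1))$, with $m\in\mathbb Z$. In the limit (\ref{orth}) gives $\im\int z^m\,\eta\cdot Q\ov\xi\,dz=0$ for all $m,\xi,\eta$, so $Q=0$. We next take $w=e^{\tau z}(\xi+o(1))$ and $w^*=e^{-\tau z}(z^m\eta+o(1))$, with $m\ge0$. This gives $\int z^mP\,dz=0$, so $P$ extends to a holomorphic matrix $G$, smooth on $\cD$.

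Put $R=GB_1-B_2\ov G$, so that $D_2(Gw)-GD_1w=R\ov w$. From (\ref{green}) and (\ref{orth}),
\begin{equation}\label{aless}
\re\int_\D w^*\cdot R\ov w\,dA=0 ,
\end{equation}
and it remains to prove that $R=0$. Fix $a\in\D$ and let $g=e^{\tau(z-a)^2}$. We claim that
\begin{equation}\label{decay}
\|T(\mu^{\pm1}f)\|_{L^2}\le C\tau^{-4/5}\|f\|_{W^{1,4}} .
\end{equation}
Let $\|f\|_{W^{1,4}}=1$, and let $\chi$ be a standard cut-off function at scale $\tau^{-1/2}$, equal to $1$ near $a$. With $F=\pm(1-\chi)f/(2\tau(\ov z-\ov a))$ we have
$$T(\mu^{\pm1}f)=T\big(\mu^{\pm1}(\chi f-\dbar F)\big)+\mu^{\pm1}F-\mathcal C(\mu^{\pm1}F).$$
Both $\chi f$ and $\dbar F$ are $O(\tau^{-4/5})$ in $L^{5/4}$, and $T$ maps $L^{5/4}$ to $L^2$. The last two terms are $O(\tau^{-1}\log\tau)$ in $L^2$. This proves (\ref{decay}).

The solution of Lemma \ref{cgo} with $h=\xi$ is $w=g(v_++v_-)$, where
$$v_+=(I-K^2)^{-1}\xi=\xi+Kv_-,\qquad v_-=Kv_+ .$$
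Here $v_+$ is complex linear in $\xi$ and $v_-$ is antilinear. Since $v_+$ is bounded in $W^{1,4}$, (\ref{decay}) shows that $v_-$, and then $v_+-\xi$, are $O(\tau^{-4/5})$ in $L^2$. We construct $w^*=g^{-1}(v_+^*+v_-^*)$ from $\eta$ in the same way. We replace $\xi,\eta$ by $e^{is}\xi$, $e^{is'}\eta$ in (\ref{aless}) and take the coefficient of $e^{i(s'-s)}$. The result is
$$\int_\D\mu\,v_+^*\cdot R\,\ov{v_+}\,dA=-\ov{\int_\D\mu\,v_-^*\cdot R\,\ov{v_-}\,dA}=O(\tau^{-8/5}).$$
On the left we substitute $v_+=\xi+Kv_-$ and the analogous formula for $v_+^*$. The term with two remainders is $O(\tau^{-8/5})$. The terms with one remainder have the same bound: we move $T$ to the smooth factor by the identity $\int f\,Tf'=-\int f'\,Tf$, and apply (\ref{decay}). By stationary phase,
$$O(\tau^{-8/5})=\int_\D\mu\,\eta\cdot R\ov\xi\,dA=\frac{\pi}{2\tau}\,\eta\cdot R(a)\ov\xi+o(\tau^{-1}).$$
The boundary contributes $o(\tau^{-1})$ because $\im(z-a)^2$ has finitely many critical points on the circle. Hence $R(a)=0$.
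\end{proof}

\section{Existence and stability of discs}

In this section $(M,J)$ is an almost complex Stein domain. If $u$ is $J$-holomorphic, the density of $u^*\omega$ is the Laplacian of $\rho\circ u$. So $\rho\circ u$ is subharmonic, strictly where $du\ne0$. A nonconstant disc in $M$ with boundary in $S$ thus has its interior in $\{\rho<0\}$, and it is transverse to $S$ by the Hopf lemma.

\begin{prop}[{Coupet--Sukhov--Tumanov \cite[Thm.~1.1]{CST}}]\label{cst}
Let $\rho$ be a strictly plurisubharmonic exhaustion function on an almost complex manifold of real dimension four, and let $c$ be a regular value. Through every point of $\{\rho<c\}$ and in every direction there passes an immersed $J$-holomorphic disc in $\{\rho<c\}$ with boundary in $\{\rho=c\}$.
\end{prop}

We apply this on $\tilde M$, to a convex increasing function of $\rho$ and a level slightly above $S$. It shows that $M$ is filled by discs when $n=2$.

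Let $D_u$ be the linearization of (\ref{CR}) at a $J$-holomorphic map $u$. In a complex trivialization of $u^*TM$ it has the form (\ref{lin}), up to a constant factor. The derivative of a smooth family of $J$-holomorphic maps is a solution of $D_u$, and so is $du(h)$ for holomorphic $h$. Conversely, let $u$ and solutions $W_1,\dots,W_m$ be defined near $\ov\Delta$. Lemma \ref{basic}(a) on a slightly larger domain, the implicit function theorem and interior regularity give a smooth family of $J$-holomorphic maps $u^t$, defined near $\ov\Delta$ for small $t\in\R^m$, with
\begin{equation}\label{family}
u^0=u,\qquad \partial_{t_j}u^t|_{t=0}=W_j .
\end{equation}

We call $(u,\Delta)$ \emph{admissible} if $u$ is a $J$-holomorphic immersion of a neighbourhood of $\ov\Delta$ in $\tilde M$ which embeds $\partial\Delta$ in $S$. Its composition with a Riemann map $\cD\to\ov\Delta$ is an \emph{admissible disc}, and $u(\partial\Delta)$ is a bounding curve. In this case, by transversality, the equation $\rho\circ u^t=0$ defines domains $\Delta^t$ close to $\Delta$, and the pairs $(u^t,\Delta^t)$ are admissible. The normalized Riemann maps $\varphi^t:\cD\to\ov{\Delta^t}$ are smooth in $(t,z)$, by Schauder theory for the Green function. So $u^t\circ\varphi^t$ is a smooth family of admissible discs.

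The following lemma is a transversality argument of the type found in \cite{ST}.

\begin{lem}\label{through}
If $M$ is filled by discs, every $p\in M$ lies on an admissible disc.
\end{lem}

\begin{proof}
Take an immersion $u$ with centre $p$ as in the definition, and restrict it to a closed disc whose interior contains $u^{-1}(M)$. There is $\delta>0$ such that maps $C^1$-close to $u$ separate distinct points at distance less than $\delta$. By Lemma \ref{basic}(c) and compactness, we can choose a family (\ref{family}) such that $t\mapsto u^t(0)$ is a submersion and such that, on the submanifold $\{t:u^t(0)=p\}$, two conditions hold. The map $(t,z)\mapsto u^t(z)$ is transverse to $S$, and the map
$$(t,z,z')\mapsto(u^t(z),u^t(z')),\qquad |z-z'|\ge\delta,$$
is transverse to the diagonal of $S\times S$ in $\tilde M\times\tilde M$. If $z$ or $z'$ is $0$, we use here that $u$ is already transverse to $S$ at $0$. This diagonal has codimension $2n+1>4$. By Sard's theorem, some $u^t$ is transverse to $S$ and has no double point on $S$. Let $\Delta$ be the component of $\{\rho\circ u^t<0\}$ whose closure contains $0$. It is simply connected by the maximum principle, so $(u^t,\Delta)$ is admissible.
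\end{proof}

We will use coordinates along an immersed disc $v:\cD\to M$ spanning a bounding curve. Choose a complex subbundle of $v^*TM$ which is complementary to the tangent line and equals $TS\cap JTS$ over $\partial\D$. Trivialize it, and apply the exponential map of a metric for which $S$ is totally geodesic. For a small ball $U\subset\C^{n-1}$ we obtain a local diffeomorphism
$$\Xi:\cD\times U\to M,\qquad \Xi(z,0)=v(z),\qquad \Xi^{-1}(S)=\partial\D\times U,$$
and $\Xi^*J$ is the standard structure along $\cD\times\{0\}$. At a point $(z,f)$ the two structures therefore differ by $O(|f|)$. If the graph of a function $f$ with $|df|\le1$ has $J$-invariant tangent planes, it follows that
\begin{equation}\label{ineq}
|\dbar f|\le C_0|f| ,
\end{equation}
where $C_0$ depends only on the chart. The same inequality holds locally, with some constant, for the second component of any $J$-holomorphic map $\Xi(\psi,f)$. By Carleman's theorem, a solution of (\ref{ineq}) on a connected set which vanishes on an open subset is zero. Extending by zero, we see that the same holds if it vanishes on a boundary arc.

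\begin{prop}\label{stable}
Let $\Gamma_\nu$ and $\Gamma$ be bounding curves, spanned by discs $v_\nu$ and $v$. If $\Gamma_\nu\to\Gamma$ in $C^\infty$ as oriented curves then, after composition with automorphisms of $\D$, $v_\nu\to v$ in $C^\infty(\cD)$. In particular, $\Gamma$ determines $v$ up to an automorphism of $\D$.
\end{prop}

\begin{proof}
Choose diffeomorphisms $\chi_\nu\to\mathrm{Id}$ of $\tilde M$ with $\chi_\nu(\Gamma_\nu)=\Gamma$. We normalize $v_\nu$ so that $\chi_\nu\circ v_\nu=v$ at $1,i,-1$. The energies are bounded, since $\int v_\nu^*\omega=-\int_{\Gamma_\nu}d\rho\circ J$. The maps $\chi_\nu\circ v_\nu$ are holomorphic for structures converging to $J$, and their boundaries lie in a fixed totally real $n$-dimensional submanifold containing $\Gamma$. For such maps, a local gradient bound gives local $C^\infty$ compactness up to the boundary \cite[Thm.~B.4.2]{MS}.

Suppose that the gradients are unbounded. Rescaling at their maxima, we obtain a nonconstant $J$-holomorphic map $v_\infty$ into $M$, with bounded gradient and finite energy, defined on $\C$ or on a closed half-plane. In the second case its boundary values move monotonically along $\Gamma$. By the normalization they stay in a proper closed subarc. Since the energy is finite, there are arbitrarily large half-circles whose images have length tending to zero. So the boundary values have the same limit at both ends, and they are constant. We extend $v_\infty$ by this constant to a Lipschitz, hence smooth, solution of (\ref{CR}) on $\C$. In both cases $\rho\circ v_\infty$ is bounded and subharmonic on $\C$. It is therefore constant, and so is $v_\infty$, a contradiction.

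Thus every subsequence has a further subsequence converging in $C^\infty$ to a $J$-holomorphic map $v'$, which sends $\partial\D$ monotonically onto $\Gamma$ with degree one. By the Hopf lemma this boundary map is a diffeomorphism. Near $\partial\D$ we write $v'=\Xi(\psi,f)$. Since $f=0$ on $\partial\D$, we get $f=0$ near $\partial\D$. So $v'=v\circ\psi$ there, with $\psi$ holomorphic.

This relation continues along every path in $\D$. Indeed, suppose that it has been continued up to a point $z_*\in\D$. The set $v^{-1}(v'(z_*))$ is finite and contained in $\D$, so $\psi$ converges along the path to one of its points, $\zeta$. Near $z_*$ we write $v'=\Xi(\psi_*,f)$, using the local inverse of $\Xi$ at $(\zeta,0)$. Then $f$ vanishes on an open set, hence identically, and $\psi_*$ continues $\psi$. By the monodromy theorem $\psi$ is holomorphic on $\D$. It is a homeomorphism of the circle and fixes three of its points, so $\psi=\mathrm{Id}$ and $v'=v$.
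\end{proof}

\section{Determination of the conformal parametrization}

From now on we assume the hypotheses of Theorem \ref{main}.

\begin{prop}\label{param}
For every admissible pair $(u,\Delta)$ in $M_1$ there is a unique $J_2$-holomorphic immersion $\hat u\in C^\infty(\ov\Delta,M_2)$ with $\hat u=u$ on $\partial\Delta$.
\end{prop}

We first show that solutions of (\ref{ineq}) cannot oscillate with large negative frequency on the boundary. Primes denote derivatives with respect to the angle $\theta$ on $\partial\D$.

\begin{lem}\label{freq}
Let $F_\tau\in C^\infty(\cD,\C^{n-1})$ satisfy \textup{(\ref{ineq})} with a fixed constant, and let $F_\tau$ be uniformly bounded on $\partial\D$. If $\alpha,\chi$ are smooth real functions on $\partial\D$ and $\alpha'>0$ on the support of $\chi$, then
$$\int_{\partial\D}F_\tau\,\chi e^{i\tau\alpha}\,d\theta\to0\qquad\text{as }\tau\to+\infty .$$
\end{lem}

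\begin{proof}
The functions $F_\tau$ are bounded in $L^2(\D)$. Otherwise we divide a subsequence by its norms, so that the boundary values tend to zero. The formula $F=\mathcal CF+T\dbar F$ and the compactness of $T$ give a strong limit of norm one. Its extension by zero satisfies (\ref{ineq}) in $\C$, which contradicts Carleman's theorem.

By the same formula, $F_\tau|_{\partial\D}$ is the sum of a bounded family in the Hardy space $H^2$ and a bounded family in $W^{1/2,2}(\partial\D)$. The second family is precompact in $L^2$, while $\chi e^{i\tau\alpha}\to0$ weakly. For the first, integration by parts gives $\int\chi e^{i(m\theta+\tau\alpha)}d\theta=O((m+\tau)^{-1})$ uniformly in $m\ge0$. Both contributions tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{param}]
Uniqueness follows from Proposition \ref{stable}. Let $v:\cD\to M_2$ span $\Gamma=u(\partial\Delta)$, and define the orientation-preserving diffeomorphism $\phi:\partial\D\to\partial\Delta$ by $v=u\circ\phi$. It suffices to extend $\phi$ holomorphically to $\D$. The extension is then a Riemann map of $\Delta$ by the argument principle, and we can take $\hat u=v\circ\phi^{-1}$. We write
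$$\phi=a+\ov b,$$
with $a,b$ holomorphic in $\D$ and smooth on $\cD$. The function $a$ is not constant, since $\phi$ has winding number $+1$ around the points of $\Delta$. We have to show that $b$ is constant.

Trivialize $u^*T\tilde M_1$ near $\ov\Delta$ so that $A=0$ in $D_u$. The tangent lines of $u$ along $\partial\Delta$ fill a set of dimension at most three in $\C^n$, so there is a vector $\xi$ in none of them. For $|\kappa|=1$, Lemma \ref{cgo} gives solutions
$$W=e^{\tau\kappa z}(\xi+o(1))$$
near $\ov\Delta$. For fixed $\tau$ we take the family (\ref{family}) with derivative $W$. The curves $\Gamma^t=u^t(\partial\Delta^t)$ are bounding in $M_1$, hence in $M_2$. By Proposition \ref{stable}, for small $t$ their discs in $M_2$ are graphs of functions $f^t$ in the chart $\Xi$ of $v$. These functions satisfy (\ref{ineq}) with a constant independent of $\tau$ and $t$.

On $\partial\D$ the graph of $f^t$ is $\Gamma^t$. So $f^t/t$ converges there to the normal velocity of $\Gamma^t$, which is a section of $TS/T\Gamma$. By transversality this bundle is the quotient of $TM_1$ by the tangent line of $u$, and the velocity is the class of $W$. Hence
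$$f^t/t\to L(W\circ\phi)\quad\text{uniformly on }\partial\D\text{ as }t\to0 .$$
Here $L$ is a smooth family of real linear maps $\C^n\to\C^{n-1}$, independent of $\tau$ and $\kappa$, whose kernels are the tangent lines of $u$. For $c\in\C$ we write $L(c\xi)=cP+\ov cQ$. By the choice of $\xi$, the vector $P+Q$ vanishes nowhere.

We now put $F_\tau=e^{-\tau(\kappa a+\ov\kappa b)}f^t/t$, with $t=t(\tau)$ sufficiently small. The exponential factor is holomorphic, so $F_\tau$ satisfies (\ref{ineq}). On the circle its modulus is $|e^{-\tau\kappa\phi}|$, and we find
\begin{equation}\label{asym}
F_\tau=e^{-i\tau\beta}P+e^{-i\tau\alpha}Q+o(1),\qquad \alpha=2\im(\kappa a),\quad\beta=2\im(\ov\kappa b).
\end{equation}
Note that $\alpha-\beta=2\im(\kappa\phi)$ and that $\phi'$ has no zeros.

At a point where $a'\ne0$ we can thus choose $\kappa$ so that $\alpha'>0$ and $\alpha'\ne\beta'$. For $\chi$ supported near this point, Lemma \ref{freq} and (\ref{asym}) give $\int Q\chi\,d\theta=0$. Such points are dense, because $a$ is not constant. So $Q=0$, and $P$ vanishes nowhere. The same argument with $\beta$ in place of $\alpha$ gives $P=0$ wherever $b'\ne0$. Therefore $b$ is constant.
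\end{proof}

\section{Determination of the structure along a disc}

By Proposition \ref{param}, each admissible disc $u:\cD\to M_1$ has a companion $\hat u:\cD\to M_2$ with the same boundary values.

\begin{lem}\label{smooth}
If $u^t$ is a smooth finite-dimensional family of admissible discs, then $\hat u^t(z)$ is smooth in $(t,z)$.
\end{lem}

\begin{proof}
By Proposition \ref{stable}, $\hat u^t$ is continuous in $C^\infty(\cD)$ up to automorphisms of $\D$. The boundary values are continuous in $t$, so no automorphisms are needed. Fix $t_0$, and write the maps near $\hat u^{t_0}$ as exponentials of sections $w\in C^{k+1,\gamma}$ of $(\hat u^{t_0})^*TM_2$. Let $\mathcal F(w)$ consist of the left side of (\ref{CR}), transported to this bundle, and of $w|_{\partial\D}$. By Lemma \ref{basic}(b), $d\mathcal F(0)$ has a bounded left inverse $\Lambda$. So $\Lambda\circ\mathcal F$ is a local diffeomorphism. The sections $w^t$ representing $\hat u^t$ satisfy $\mathcal F(w^t)=(0,w^t|_{\partial\D})$, which is smooth in $t$. Hence $w^t$ is smooth near $t_0$ with values in $C^{k+1,\gamma}$. Since $t_0$ and $k$ are arbitrary, the lemma follows.
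\end{proof}

\begin{prop}\label{bundle}
For every admissible disc $u$ there is a complex linear bundle map $G:u^*TM_1\to\hat u^*TM_2$ such that $G\circ du=d\hat u$ and
$$G\,\partial_tu^t|_{t=0}=\partial_t\hat u^t|_{t=0}$$
for every smooth family of admissible discs with $u^0=u$.
\end{prop}

\begin{proof}
Over $\partial\D$ we have $TM_1=TS\oplus\R\,\partial_ru$. Let $\iota$ be the real linear map which is the identity on $TS$ and sends $\partial_ru$ to $\partial_r\hat u$. Since $\partial_\theta u=\partial_\theta\hat u$, we have $\iota\circ du=d\hat u$. For any family of admissible discs, $\partial_tu^t=\partial_t\hat u^t\in TS$ on the circle, so $\iota\,\partial_tu^t=\partial_t\hat u^t$.

Let $W$ be a solution of $D_u$ which, read on the domain $\Delta$ of the admissible pair, extends to a neighbourhood of $\ov\Delta$. We compose the family (\ref{family}) with the Riemann maps $\varphi^t$. This gives a family of admissible discs, again denoted $u^t$, with derivative $W+du(h)$ at $t=0$, where $h$ is holomorphic and smooth on $\cD$. Therefore $\iota W$ is the boundary value of
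$$\partial_t\hat u^t|_{t=0}-d\hat u(h),$$
which is a solution of $D_{\hat u}$. Such $W$ are dense by Lemma \ref{basic}(d). Proposition \ref{linear} extends $\iota$ to a complex linear map $G$ with $D_{\hat u}G=GD_u$. In each of the required identities, applied to a constant vector in the case of $du$, the two sides are solutions of $D_{\hat u}$ with the same boundary values. They agree by Lemma \ref{basic}(b).
\end{proof}

A smooth map $\Phi$ from an open subset of $M_1$ to $M_2$ will be called \emph{holomorphic} if $d\Phi\circ J_1=J_2\circ d\Phi$. The open subset may meet $S$.

\begin{prop}\label{germs}
Let $u$ be an admissible disc. For every $z\in\cD$ there is a holomorphic map $\Phi_z$, defined near $u(z)$, with the following properties.

\textup{(i)} For $z'$ close to $z$, the maps $\Phi_{z'}$ and $\Phi_z$ have the same germ at $u(z')$.

\textup{(ii)} For $z\in\partial\D$, the map $\Phi_z$ is the identity on $S$ near $u(z)$.
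\end{prop}

\begin{proof}
By Lemma \ref{cgo} we can choose the solutions in (\ref{family}) so that they span every fibre of $u^*TM_1$. We obtain a family of admissible discs for which $E(t,z)=u^t(z)$ is a submersion for small $t$. Moreover $\rho\circ E$ vanishes for $|z|=1$, with nonzero radial derivative. So $E$ is locally a coordinate projection, also at boundary points.

Put $\hat E(t,z)=\hat u^t(z)$. Proposition \ref{bundle}, applied to each disc of the family, gives $d\hat E=G\circ dE$ at every point, with $G$ complex linear. Hence $\hat E$ is locally constant on the fibres of $E$. Near $(0,z)$ we thus have $\hat E=\Phi_z\circ E$ for a unique smooth germ $\Phi_z$, and $d\Phi_z=G$ is complex linear. Uniqueness gives (i). Property (ii) holds because $\hat E=E$ for $|z|=1$.
\end{proof}

\section{Continuation through the level sets and proof of the theorem}

\begin{lem}\label{ucp}
Two holomorphic maps on a connected open set $V\subset M_1$ coincide if they agree on a nonempty open subset of $V$, or of $V\cap S$.
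\end{lem}

\begin{proof}
We differentiate $d\Phi\circ J_1=J_2\circ d\Phi$ in local coordinates. By the symmetry of second derivatives, $d^2\Phi(X,X)+d^2\Phi(J_1X,J_1X)$ is a smooth function of $X$ and of the $1$-jet of $\Phi$. Summing over a unitary frame, we see that the difference $f$ of two holomorphic maps satisfies $|\mathcal Lf|\le C(|f|+|df|)$ locally, where $\mathcal L$ is the scalar Laplacian of a Hermitian metric. Aronszajn's theorem \cite{Ar} gives the first case. If the maps agree on an open part of $S$, so do their differentials, because $TS+J_1TS=TM_1$. We then extend $f$ by zero across $S$ and argue as before.
\end{proof}

We pass through the level sets of a Morse function, as in the proof of the Hartogs theorem by Merker--Porten \cite{MP}. The local extensions, which in that setting come from the Cauchy formula, are supplied here by Proposition \ref{germs}. We will use the fact that a continuous section of a sheaf over a compact subset of a manifold extends to a neighbourhood.

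\begin{prop}\label{global}
There is a unique holomorphic map $\Phi:M_1\to M_2$ with $\Phi|_S=\mathrm{Id}$.
\end{prop}

\begin{proof}
After a small interior perturbation, the function $\rho$ of $M_1$ is a Morse function. At a critical point its Hessian $H$ satisfies $H(X,X)+H(J_1X,J_1X)>0$ for $X\neq0$, so $H$ has at least $n\ge2$ positive eigenvalues. Consequently every interior point $p$ has arbitrarily small neighbourhoods $V$ such that
\begin{equation}\label{conn}
V\cap\{\rho>\rho(p)\}\quad\text{is nonempty and connected.}
\end{equation}
In particular every component of $\{\rho>c\}$ meets $S$. By Lemma \ref{ucp}, this set carries at most one holomorphic map equal to the identity on $S$.

By Lemma \ref{through} and Proposition \ref{germs}, at each point of $S$ there is a holomorphic germ equal to the identity on $S$. It is unique, so these germs form a continuous section over $S$. The required map therefore exists on $\{\rho>c\}$ for some $c<0$. Suppose that the infimum of such numbers is finite, and call it $c$. By uniqueness, the map $\Phi$ exists on $\{\rho>c\}$.

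Let $\rho(p)=c$, and take an admissible disc $u$ with $u(z_0)=p$. The set
$$\Omega=\{z\in\cD:\rho(u(z))>c\}$$
contains $\partial\D$. By the maximum principle each of its components meets $\partial\D$, so $\Omega$ is connected. Since $\rho\circ u$ is strictly subharmonic, $z_0$ lies in the closure of $\Omega$.

Consider the points $z\in\Omega$ for which $\Phi_z$ and $\Phi$ have the same germ at $u(z)$. By Proposition \ref{germs} and Lemma \ref{ucp}, they form an open and closed subset of $\Omega$ which contains $\partial\D$. So they fill $\Omega$. It follows that $\Phi_{z_0}$ agrees with $\Phi$ near points arbitrarily close to $p$. By (\ref{conn}) and Lemma \ref{ucp}, it agrees with $\Phi$ on the whole of $V\cap\{\rho>c\}$.

Thus $\Phi$ extends holomorphically across each point of $\{\rho=c\}$, and the germ of the extension is unique. We obtain a continuous section over the compact set $\{\rho\ge c\}$, and then a holomorphic map on $\{\rho>c'\}$ for some $c'<c$. This contradicts the definition of $c$.
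\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that the map $\Phi$ of Proposition \ref{global} is a diffeomorphism. Let $Z$ be the set where $d\Phi$ is not invertible. Along $S$ the image of $d\Phi$ contains $TS+J_2TS$, so $Z$ is a compact subset of the interior.

Let $u$ be any $J_1$-holomorphic disc. Linearizing the chain rule gives $D_{\Phi\circ u}\,d\Phi=d\Phi\,D_u$. In frames with $A=0$, the matrix of $d\Phi$ along $u$ is therefore holomorphic. In particular an admissible disc meets $Z$ at finitely many points, and $Z$ has empty interior by Lemma \ref{through}. Composing $\rho$ with a diffeomorphism close to the identity, we may assume that its finitely many critical points lie outside $Z$.

Suppose that $Z$ is not empty, and let $p\in Z$ maximize $\rho|_Z$. In local coordinates, there is a $J_1$-holomorphic disc with $u(0)=p$ and any sufficiently small derivatives $u_x(0)=X$, $u_{xx}(0)=Y$ \cite[Prop.~1.1]{IR}. We take $X\ne0$ with $d\rho(X)=d\rho(J_1X)=0$. By (\ref{CR}), at the origin
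$$(\partial_x^2-\partial_y^2)(\rho\circ u)=2\,d\rho(Y)+q_1(X),\qquad \partial_x\partial_y(\rho\circ u)=d\rho(J_1Y)+q_2(X),$$
where $q_1,q_2$ are quadratic forms. Since $d\rho(p)\ne0$, we can choose $Y=O(|X|^2)$ so that both expressions vanish. Then $\rho\circ u$ has a strict local minimum at $0$.

By Lemma \ref{basic}(c) there is a family (\ref{family}) with $\partial_t\rho(u^t(0))>0$ at $t=0$. For a small fixed $r$ and small $t>0$ we then have $\rho\circ u^t>\rho(p)$ on $\{|z|\le r\}$. For $t=0$ this holds except at the centre. So the winding number of $\det_\C d\Phi$ along $u^t(\{|z|=r\})$ is zero for $t>0$. For $t=0$ it is positive, since the determinant is holomorphic and vanishes at the centre. This contradicts the continuity of the winding number.

Hence $\Phi$ is a local diffeomorphism. It maps interior points to interior points and is the identity on $S$. It is therefore a covering of $M_2$ with one sheet.
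\end{proof}

\begin{thebibliography}{99}

\bibitem{AGTU} P. Albin, C. Guillarmou, L. Tzou, G. Uhlmann, \emph{Inverse boundary problems for systems in two dimensions}, Ann. Henri Poincar\'e \textbf{14} (2013), 1551--1571.

\bibitem{ABN} S. Alexakis, T. Balehowsky, A. Nachman, \emph{Determining a Riemannian metric from minimal areas}, Adv. Math. \textbf{366} (2020), 107025.

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{Bu} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. \textbf{16} (2008), 19--33.

\bibitem{CLT} C. I. C\^arstea, T. Liimatainen, L. Tzou, \emph{The Calder\'on problem on Riemannian surfaces and for minimal surfaces}, preprint, 2024.

\bibitem{CST} B. Coupet, A. Sukhov, A. Tumanov, \emph{Proper $J$-holomorphic discs in Stein domains of dimension 2}, Amer. J. Math. \textbf{131} (2009), 653--674.

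\bibitem{DF} B. Drinovec Drnov\v sek, F. Forstneri\v c, \emph{Holomorphic curves in complex spaces}, Duke Math. J. \textbf{139} (2007), 203--253.

\bibitem{El} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, in: Geometry of low-dimensional manifolds 2, London Math. Soc. Lecture Note Ser. 151, Cambridge Univ. Press, 1990, 45--67.

\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{HL} F. R. Harvey, H. B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. \textbf{102} (1975), 223--290.

\bibitem{HS} G. Henkin, M. Santacesaria, \emph{On an inverse problem for anisotropic conductivity in the plane}, Inverse Problems \textbf{26} (2010), 095011.

\bibitem{Is} V. Isakov, \emph{On uniqueness in inverse problems for semilinear parabolic equations}, Arch. Rational Mech. Anal. \textbf{124} (1993), 1--12.

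\bibitem{IR} S. Ivashkovich, J.-P. Rosay, \emph{Schwarz-type lemmas for solutions of $\overline\partial$-inequalities and complete hyperbolicity of almost complex manifolds}, Ann. Inst. Fourier \textbf{54} (2004), 2387--2435.

\bibitem{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MP} J. Merker, E. Porten, \emph{A Morse-theoretical proof of the Hartogs extension theorem}, J. Geom. Anal. \textbf{17} (2007), 513--546.

\bibitem{PU} L. Pestov, G. Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. \textbf{161} (2005), 1093--1110.

\bibitem{ST} A. Sukhov, A. Tumanov, \emph{Deformations and transversality of pseudo-holomorphic discs}, J. Anal. Math. \textbf{116} (2012), 1--16.

\bibitem{Sy} J. Sylvester, \emph{An anisotropic inverse boundary value problem}, Comm. Pure Appl. Math. \textbf{43} (1990), 201--232.

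\bibitem{We} J. Wermer, \emph{The hull of a curve in $\C^n$}, Ann. of Math. \textbf{68} (1958), 550--561.

\end{thebibliography}

\end{document}
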